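\documentclass{article}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}_1(\mathbb{R})}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Counting Crossings: A Short Proof of the Fluid Limit\\ for Jumping Particles with an Attractive Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the fluid limit theorem of Bal\'azs, R\'acz and T\'oth for particles that jump forward at rates determined by their displacement from the center of mass. Written for distribution functions, the mean field equation is an ordinary differential equation in $L^1(\R)$ with a Lipschitz right hand side. The particle system solves it up to a small error, because each particle crosses a given level at most once. Gr\"onwall's lemma then yields existence, uniqueness and convergence together. The proof needs no tightness in path space and no nonlinear Markov process, and it works under weaker assumptions than the original one. Under the original assumptions it also gives a rate of convergence.
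\end{abstract}

\section{Introduction}

Bal\'azs, R\'acz and T\'oth~\cite{BRT} proposed the following model for herds and for competing prices. There are $n$ particles on the line, which advance by independent random jumps. The jump rate of a particle is a function of its signed distance from the center of mass. The main theorem of~\cite{BRT} is a law of large numbers: for a bounded rate function with bounded derivative, the empirical measure converges, as a path in the Wasserstein space, to the unique solution of a mean field equation. Our aim is to prove this theorem as simply as we can.

Two methods are available in the literature. The first is compactness. In~\cite{BRT} a tightness criterion of Perkins is adapted to the Wasserstein topology and verified, the limit points are shown to solve the equation, and uniqueness is proved in a second metric. Banerjee, Budhiraja and Imon~\cite{BBI} carry this program through for unbounded rates, a harder problem that we do not treat. Stolyar~\cite{Sto} and Banerjee and Nguyen~\cite{BN} follow it for related models.

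The second method is coupling; see Sznitman~\cite{Szn}, Graham~\cite{Gra}, and Andreis, Dai Pra and Fischer~\cite{ADF}. The Lipschitz conditions of~\cite{ADF} cover the present dynamics, with exchangeable and square integrable initial data. To reach the theorem of~\cite{BRT} in this way, one constructs a nonlinear Markov process by a fixed point argument, matches the initial particles with an independent sample, and compares the system with $n$ copies of the nonlinear process. One still has to prove a Wasserstein law of large numbers for these copies, uniformly in time, and to show that the mean field equation has no solution other than their common law.

We avoid both constructions by testing the equation on half-lines. The proof then rests on two estimates.
\begin{itemize}
\item The flux of mass across the levels $u\in\R$, viewed as an element of $L^1(\R)$, is a Lipschitz function of the current measure. Hence any two approximate solutions that start close together remain close.
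\item For the particle system, the error in the equation at level $u$ is $1/n$ times a compensated count of at most $n$ crossings. Doob's inequality and an integration in $u$ show that the system is an approximate solution.
\end{itemize}
No separate existence theory is needed, since suitably chosen realizations of the particle system form a Cauchy sequence whose limit is a solution.

The ingredients have precedents. Comparing a Markov chain with a differential equation through a martingale and Gr\"onwall's lemma is the method of Kurtz~\cite{Kur}. Barbour and Luczak~\cite{BL} extend it to countably many types in a weighted $\ell^1$ norm, using martingale bounds for the main coordinates and a priori bounds for the rest. Theirs is the closest argument we know, and our levels play the role of their types. Norris~\cite{Nor} compares two particle systems directly in a Wasserstein distance, for Kac's model. For independent samples, estimating the Wasserstein distance one level at a time is standard; see del Barrio, Gin\'e and Matr\'an~\cite{BGM} and Bobkov and Ledoux~\cite{BoL}. Mean field equations for rank-dependent jump rates are commonly written for distribution functions, as in~\cite{Sto}. Our Lipschitz estimate is a counterpart of the $L^1$ condition in~\cite{Gra,ADF} and of the uniqueness computation in~\cite{BRT}, and the domination~\eqref{eq:dom} below is also used in~\cite{BRT}. The contribution of this note is the observation that, in terms of level crossings, these ideas combine into a complete and very short proof.

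Section~\ref{sec:model} sets up the model and Section~\ref{sec:results} states the results. The theorem is proved in Sections~\ref{sec:prelim}--\ref{sec:error}. The rate of convergence, which is not needed for the theorem, is derived in Section~\ref{sec:rate}.

\section{The model}\label{sec:model}

Fix a \emph{jump rate function} $w$ and a positive random \emph{jump length} $Z$. Throughout we assume that, for some constants $a>0$ and $a'\ge0$,
\begin{equation}\label{eq:standing}
0\le w\le a,\qquad |w(x)-w(y)|\le a'|x-y|\quad(x,y\in\R),\qquad \E Z=1.
\end{equation}
The positions of the particles are $x_1(t),\dots,x_n(t)$. Their empirical measure and center of mass are
\[
\mu_n(t)=\frac1n\sum_{i=1}^n\delta_{x_i(t)},\qquad m_n(t)=\frac1n\sum_{i=1}^n x_i(t).
\]
At rate $w(x_i(t)-m_n(t))$, particle $i$ moves to the right by an independent copy of $Z$. The initial positions may be random and dependent.

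We realize this Markov process, with right-continuous paths, by thinning. Independently of the initial positions and of the other particles, particle $i$ receives proposals at the times of a Poisson process of rate $a$. Each proposal carries an independent copy of $Z$, and a proposal at time $t$ is accepted with probability $w(x_i(t-)-m_n(t-))/a$. If $S_i$ is the total length proposed to particle $i$ during $[0,T]$, then
\begin{equation}\label{eq:dom}
0\le x_i(T)-x_i(0)\le S_i.
\end{equation}
The law of $S_i$ is compound Poisson with mean $aT$, and it depends on neither $i$ nor $n$.

\section{Results}\label{sec:results}

Write $\langle f,P\rangle=\int f\,dP$. Let $\PP$ be the set of probability measures on $\R$ with a finite first moment. We equip it with the 1-Wasserstein metric $d_1(P,Q)=\inf\E|Y-Y'|$, where the infimum is over all couplings of $Y\sim P$ and $Y'\sim Q$. A \emph{path} is a Borel map $\mu:[0,\infty)\to\PP$. For a path $\mu$ with mean $m(s)=\langle\Id,\mu(s)\rangle$, where $\Id(x)=x$, put
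\begin{equation}\label{eq:A}
A_{t,f}(\mu)=\langle f,\mu(t)\rangle-\langle f,\mu(0)\rangle-\int_0^t\!\int_\R\bigl(\E f(x+Z)-f(x)\bigr)\,w(x-m(s))\,\mu(s,dx)\,ds.
\end{equation}
As in~\cite{BRT}, the \emph{mean field equation} is the requirement that
\begin{equation}\label{eq:mf}
A_{t,f}(\mu)=0\quad\text{for all }t\ge0\text{ and all }f\in H:=\{f\text{ continuous},\ |f|\le1\}\cup\{\Id\}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:standing}, and suppose that $\mu_n(0)\Rightarrow\nu$ in $(\PP,d_1)$ for a deterministic $\nu\in\PP$. Then exactly one path $\mu$ solves~\eqref{eq:mf} with $\mu(0)=\nu$. For every $T>0$,
\begin{equation}\label{eq:conv}
\sup_{t\le T}d_1(\mu_n(t),\mu(t))\longrightarrow0\quad\text{in probability.}
\end{equation}
In particular, $\mu_n(\cdot)\Rightarrow\mu(\cdot)$ in the Skorohod space $D([0,\infty),\PP)$.
\end{theorem}

This contains the main theorem of~\cite{BRT} (Theorem~3.3 in the arXiv version). Indeed, a bounded derivative makes $w$ Lipschitz, and our hypothesis on $\mu_n(0)$ is Assumption~3 of that paper. We do not need its other hypotheses: the monotonicity of $w$, the third moment of $Z$, and Assumptions~1 and~2 on the initial positions. Two of these do yield a rate. Assumption~2 of~\cite{BRT} asks for a constant $\hat c$ such that
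\begin{equation}\label{eq:ass2}
\sup_n\p\Bigl(\mu_n\bigl(0,\{|x|>\hat c\,\eps^{-2/3}\}\bigr)\ge\eps/4\Bigr)\le\eps/3\qquad\text{for all }\eps>0.
\end{equation}

\begin{corollary}\label{cor:rate}
In the setting of Theorem~\ref{thm:main}, suppose also that $\E Z^3<\infty$ and that~\eqref{eq:ass2} holds. Then for every $T>0$ there is a finite constant $C_T$ such that, for all $n$,
\[
\E\sup_{t\le T}d_1(\mu_n(t),\mu(t))\le C_T\bigl(\E\, d_1(\mu_n(0),\nu)+n^{-1/2}\bigr).
\]
If the initial positions are deterministic, then moreover $\Var m_n(t)\le C_T/n$ for $t\le T$.
\end{corollary}

\subsection{Open questions}

\begin{itemize}
\item The variance bound addresses part of the first open question in~\cite{BRT}. Its order in $n$ cannot be improved in general, since $\Var m_n(t)=at\,\E Z^2/n$ when $w\equiv a$. Our constant grows exponentially in $T$. Does a non-increasing $w$ give the linear growth suggested in~\cite{BRT}?
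\item Can a weighted $L^1$ norm give an equally short proof for the unbounded rates of~\cite{BBI}?
\end{itemize}

\section{Fluid limit}\label{sec:fluid}

\subsection{Preliminaries}\label{sec:prelim}

Let $\|\cdot\|$ be the norm of $L^1(\R)$, and let $G_P(u)=P((u,\infty))$. Apart from Gr\"onwall's lemma and Doob's $L^2$ inequality, we use two textbook facts.
\begin{itemize}
\item[(F1)] The space $(\PP,d_1)$ is complete and separable, and convergence in it implies weak convergence~\cite[Chapter~6]{Vil}. Moreover, $d_1(P,Q)=\|G_P-G_Q\|$; see~\cite{Val}.
\item[(F2)] If $N$ is a counting process with $N_0=0$ and bounded intensity $\lambda$, and $\Lambda_t=\int_0^t\lambda_s\,ds$, then $N-\Lambda$ is a martingale and $\E(N_T-\Lambda_T)^2=\E\Lambda_T=\E N_T$; see~\cite{Bre}.
\end{itemize}

For $P\in\PP$, take $Y\sim P$ independent of $Z$, and define the \emph{flux} across the level $u$ by
\[
J_P(u)=\E\bigl[w(Y-\E Y)\,\one_{[Y,Y+Z)}(u)\bigr].
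\]
Thus $J_P\ge0$ and $\|J_P\|=\E\, w(Y-\E Y)\le a$. For a path $\mu$, the choice $f=\one_{(u,\infty)}$ in~\eqref{eq:A} gives
\begin{equation}\label{eq:R}
R^\mu_t(u):=A_{t,\one_{(u,\infty)}}(\mu)=G_{\mu(t)}(u)-G_{\mu(0)}(u)-\int_0^tJ_{\mu(s)}(u)\,ds.
\end{equation}
We call $\Delta_T(\mu):=\sup_{t\le T}\|R^\mu_t\|$ the \emph{error} of $\mu$ up to time $T$. For $\mu=\mu_n$, the map $t\mapsto R^\mu_t$ is right-continuous both pointwise and in $L^1$, so the suprema over $t$ below are measurable.

\subsection{Main steps of the proof}

The first lemma is a reformulation of the equation. The other two contain the estimates described in the Introduction. Put $c=2a+2a'$.

\begin{lemma}\label{lem:equiv}
A path $\mu$ solves~\eqref{eq:mf} if and only if $\Delta_T(\mu)=0$ for all $T$.
\end{lemma}

\begin{lemma}\label{lem:stab}
For all $P,Q\in\PP$,
\begin{equation}\label{eq:lip}
\|J_P-J_Q\|\le c\,d_1(P,Q).
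\end{equation}
Consequently, any two paths $\mu$ and $\eta$ satisfy
\begin{equation}\label{eq:stab}
\sup_{t\le T}d_1(\mu(t),\eta(t))\le e^{cT}\bigl(d_1(\mu(0),\eta(0))+\Delta_T(\mu)+\Delta_T(\eta)\bigr).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:error}
Under the assumptions of Theorem~\ref{thm:main}, $\E\Delta_T(\mu_n)\to0$ for every $T$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\nu$ is deterministic, $d_1(\mu_n(0),\nu)\to0$ in probability. By Lemma~\ref{lem:error}, for every $T$,
\begin{equation}\label{eq:small}
d_1(\mu_n(0),\nu)+\Delta_T(\mu_n)\longrightarrow0\quad\text{in probability.}
\end{equation}

\emph{Existence.} By~\eqref{eq:small}, for each integer $k\ge1$ we can pick one realization $\eta_k$ of one of the processes $\mu_n$ with $d_1(\eta_k(0),\nu)+\Delta_k(\eta_k)\le1/k$. For $k,l\ge T$, inequality~\eqref{eq:stab} gives $\sup_{t\le T}d_1(\eta_k(t),\eta_l(t))\le e^{cT}(1/k+1/l)$. By completeness, $\eta_k$ converges uniformly on bounded intervals to a c\`adl\`ag path $\mu$ with $\mu(0)=\nu$. By~\eqref{eq:R} and~\eqref{eq:lip},
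\[
\Delta_T(\mu)\le\Delta_T(\eta_k)+(2+cT)\sup_{t\le T}d_1(\mu(t),\eta_k(t))\longrightarrow0\qquad(k\to\infty).
\]
So $\mu$ is a solution, by Lemma~\ref{lem:equiv}.

\emph{Uniqueness.} For two solutions started from $\nu$, the right hand side of~\eqref{eq:stab} is zero.

\emph{Convergence.} Apply~\eqref{eq:stab} to $\mu_n$ and $\mu$. Then~\eqref{eq:small} gives~\eqref{eq:conv}. The usual Skorohod distance~\cite[Section~3.5]{EK} between $\mu_n$ and $\mu$ is at most $\sup_{t\le T}d_1(\mu_n(t),\mu(t))+e^{-T}$ for every $T$, as the identity time change shows. It therefore tends to zero in probability, which implies $\mu_n(\cdot)\Rightarrow\mu(\cdot)$.
\end{proof}

\subsection{Half-lines as test functions}

\begin{proof}[Proof of Lemma~\ref{lem:equiv}]
Fix $t$. Since $w$ is bounded, \eqref{eq:A} has the form $A_{t,f}(\mu)=\langle f,\alpha\rangle$ for bounded Borel $f$, where $\alpha$ is a finite signed measure. Its tail function $\alpha((u,\infty))=R^\mu_t(u)$ is right-continuous. Hence each of the two conditions
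\[
A_{t,f}(\mu)=0\ \text{ for all continuous $f$ with }|f|\le1,\qquad\qquad\|R^\mu_t\|=0
\]
is equivalent to $\alpha=0$. The remaining test function $\Id$ adds no constraint: integrating~\eqref{eq:R} over $u$ gives
\[
\int_\R R^\mu_t(u)\,du=m(t)-m(0)-\int_0^t\langle w(\cdot-m(s)),\mu(s)\rangle\,ds=A_{t,\Id}(\mu).\qedhere
\]
\end{proof}

\subsection{Stability of the mean field equation}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Let $(Y,Y')$ be a coupling of $P$ and $Q$, independent of $Z$. Put $W=w(Y-\E Y)$ and $W'=w(Y'-\E Y')$, so that $\E|W-W'|\le2a'\,\E|Y-Y'|$. Shifting an interval by $h$ changes its indicator by at most $2|h|$ in $L^1$. Therefore
\[
\|J_P-J_Q\|\le\E\bigl\|W\one_{[Y,Y+Z)}-W'\one_{[Y',Y'+Z)}\bigr\|\le\E\bigl[|W-W'|\,Z+2a|Y-Y'|\bigr]\le c\,\E|Y-Y'|.
\]
Taking the infimum over couplings proves~\eqref{eq:lip}.

Let $B$ be the sum in parentheses in~\eqref{eq:stab}, which we may assume finite, and let $D(t)=d_1(\mu(t),\eta(t))$. Subtract the identities~\eqref{eq:R} for $\mu$ and $\eta$ and take norms. By (F1) and~\eqref{eq:lip}, for $t\le T$,
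\[
D(t)\le B+\int_0^t\|J_{\mu(s)}-J_{\eta(s)}\|\,ds\le B+c\int_0^tD(s)\,ds.
\]
The first inequality shows that $D\le B+2aT$ on $[0,T]$. So Gr\"onwall's lemma applies and gives~\eqref{eq:stab}.
\end{proof}

\subsection{The error of the particle system}\label{sec:error}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
Choose $I$ uniformly from $\{1,\dots,n\}$, independently of everything else, and write $X_n=x_I(0)$ and $S=S_I$. The law of $S$ does not depend on $n$, and $\E S=aT$.

Fix a level $u$, and let $N_t$ be the number of particles $i$ with $x_i(0)\le u<x_i(t)$. Particles only move forward, so $N_t=n\bigl(G_{\mu_n(t)}(u)-G_{\mu_n(0)}(u)\bigr)$ is a counting process. Its intensity is the total rate of jumps across $u$, namely $nJ_{\mu_n(t)}(u)\le na$. In the notation of (F2), we thus have $nR^{\mu_n}_t(u)=N_t-\Lambda_t$. By~\eqref{eq:dom},
\[
\E\Lambda_T=\E N_T\le n\,p_n(u),\qquad\text{where }p_n(u):=\p(X_n\le u<X_n+S)\le1.
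\]
Put $R^*(u)=\sup_{t\le T}|R^{\mu_n}_t(u)|$. Doob's inequality with (F2), and the trivial bound $nR^*(u)\le N_T+\Lambda_T$, give respectively
\begin{equation}\label{eq:two}
\E R^*(u)^2\le\frac{4p_n(u)}{n}\qquad\text{and}\qquad\E R^*(u)\le2p_n(u).
\end{equation}
Let $r>0$, and use the first bound for $|u|\le r$ and the second for $|u|>r$. The interval $[X_n,X_n+S)$ has length $S$, and it lies in $[-r,r]$ unless $|X_n|+S>r$. Hence
\[
\E\Delta_T(\mu_n)\le\int_\R\E R^*(u)\,du\le\frac{4r}{\sqrt n}+2\,\E\bigl[S\,\one_{\{|X_n|+S>r\}}\bigr].
\]
Now take $r=n^{1/4}$. The variables $X_n$ converge in law, because $\E f(X_n)=\E\langle f,\mu_n(0)\rangle\to\langle f,\nu\rangle$ for bounded continuous $f$. So $\p(|X_n|+S>n^{1/4})\to0$. Since $S$ has a fixed law with finite mean, both terms on the right tend to zero.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\subsection{Rate of convergence}\label{sec:rate}

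\begin{proof}[Proof of Corollary~\ref{cor:rate}]
We keep the notation of Section~\ref{sec:error}. Minkowski's integral inequality, the first bound in~\eqref{eq:two}, and the Cauchy--Schwarz inequality with $\int_\R(1+|u|)^{-5/4}\,du=8$ give
\[
\E\Delta_T(\mu_n)^2\le\frac4n\Bigl(\int_\R\sqrt{p_n(u)}\,du\Bigr)^2\le\frac{32}{n}\int_\R(1+|u|)^{5/4}p_n(u)\,du\le\frac{32}{n}\,\E\bigl[S\,(1+|X_n|+S)^{5/4}\bigr].
\]
By~\eqref{eq:ass2}, $\p(|X_n|>\hat c\,\eps^{-2/3})\le\eps/4+\eps/3$ for all $\eps>0$, so $\sup_n\E|X_n|^{5/4}<\infty$. Also, $S$ is independent of $X_n$, and $\E S^3<\infty$. Hence $\E\Delta_T(\mu_n)^2\le K_T/n$ for a finite constant $K_T$, and the first claim follows from~\eqref{eq:stab}.

For the second, let $\mu_n'$ be an independent copy of $\mu_n$ with the same deterministic initial positions, and let $m_n'$ be its mean. The means of two measures differ by at most their $d_1$-distance. So~\eqref{eq:stab} gives, for $t\le T$,
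\[
2\Var m_n(t)=\E\bigl(m_n(t)-m_n'(t)\bigr)^2\le e^{2cT}\,\E\bigl(\Delta_T(\mu_n)+\Delta_T(\mu_n')\bigr)^2\le\frac{4e^{2cT}K_T}{n}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADF} L.~Andreis, P.~Dai Pra and M.~Fischer. McKean--Vlasov limit for interacting systems with simultaneous jumps. \emph{Stoch. Anal. Appl.}, 36:960--995, 2018. arXiv:1704.01052.

\bibitem{BRT} M.~Bal\'azs, M.~Z. R\'acz and B.~T\'oth. Modeling flocks and prices: Jumping particles with an attractive interaction. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 50(2):425--454, 2014. arXiv:1108.2436.

\bibitem{BBI} S.~Banerjee, A.~Budhiraja and D.~Imon. Flocking under fast and large jumps: Stability, chaos, and traveling waves. arXiv:2404.13117, 2024.

\bibitem{BN} S.~Banerjee and A.~Nguyen. Flocking with multiple types: Competition, fluid limits and traveling waves. arXiv:2605.11279, 2026.

\bibitem{BL} A.~D. Barbour and M.~J. Luczak. A law of large numbers approximation for Markov population processes with countably many types. \emph{Probab. Theory Related Fields}, 153:727--757, 2012.

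\bibitem{BGM} E.~del Barrio, E.~Gin\'e and C.~Matr\'an. Central limit theorems for the Wasserstein distance between the empirical and the true distributions. \emph{Ann. Probab.}, 27:1009--1071, 1999.

\bibitem{BoL} S.~Bobkov and M.~Ledoux. One-dimensional empirical measures, order statistics, and Kantorovich transport distances. \emph{Mem. Amer. Math. Soc.}, 261(1259), 2019.

\bibitem{Bre} P.~Br\'emaud. \emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{Gra} C.~Graham. McKean--Vlasov It\^o--Skorohod equations, and nonlinear diffusions with discrete jump sets. \emph{Stochastic Process. Appl.}, 40:69--82, 1992.

\bibitem{Kur} T.~G. Kurtz. Solutions of ordinary differential equations as limits of pure jump Markov processes. \emph{J. Appl. Probab.}, 7:49--58, 1970.

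\bibitem{Nor} J.~Norris. A consistency estimate for Kac's model of elastic collisions in a dilute gas. \emph{Ann. Appl. Probab.}, 26:1029--1081, 2016.

\bibitem{Sto} A.~Stolyar. A particle system with mean-field interaction: Large-scale limit of stationary distributions. arXiv:2206.01827, 2022.

\bibitem{Szn} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, pages 165--251. Springer, 1991.

\bibitem{Val} S.~S. Vallender. Calculation of the Wasserstein distance between probability distributions on the line. \emph{Theory Probab. Appl.}, 18:784--786, 1974.

\bibitem{Vil} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}

\end{document}
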